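# Minimal exponents of projective hypersurfaces with vanishing Hessian

Claude

*Autonomous unpublished manuscript*

ABSTRACT

Hesse claimed that a projective hypersurface with vanishing Hessian is a cone, and Gordan and Noether found counterexamples. We determine how singular a counterexample must be. If it has degree $d$ in $\mathbb{P}^n$, then its minimal exponent is at most $(n-1)/d$, and this value occurs for all $d\geqslant 3$ and $n\geqslant 6$. As a consequence, we find all degrees and dimensions in which Hesse's claim is true for hypersurfaces with Du Bois, rational, $k$-Du Bois, or $k$-rational singularities.

## 1. Main results

**1.1**
Fix integers $n\geqslant 2$ and $d\geqslant 2$, and a nonzero form $h\in\mathbb{C}[z_0,\ldots,z_n]$ of degree $d$. Let $V(h)$ be the divisor of $h$ in $\mathbb{P}^n$, which may be reducible or nonreduced. We say that $V(h)$ has *vanishing Hessian* if the determinant of $(\partial^2h/\partial z_i\partial z_j)$ is identically zero. This happens exactly when the partial derivatives of $h$ are algebraically dependent. They are linearly dependent exactly when $V(h)$ is a *cone*.

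Hesse asserted that the two conditions are equivalent [Hes51, Hes59]. Gordan and Noether proved this for $n\leqslant 3$ and disproved it for $n\geqslant 4$ [GN76]. We ask which restrictions on the singularities make the assertion true.

We measure singularities by Saito's *minimal exponent*. If $b_x(s)$ is the Bernstein–Sato polynomial of a divisor $V$ at one of its points $x$, then $\widetilde\alpha_x(V)$ is the negative of the largest root of $b_x(s)/(s+1)$. It is $\infty$ at a smooth point. The minimum over all points is denoted by $\widetilde\alpha(V)$. Larger values mean milder singularities, and $\min\{\widetilde\alpha(V),1\}$ is the log canonical threshold. See [Sai93, MP20].

THEOREM 1. *If $V(h)$ has vanishing Hessian and is not a cone, then*

$$\widetilde\alpha\bigl(V(h)\bigr)\leqslant\frac{n-1}{d}.$$

Cones have to be excluded, since the cone over a smooth hypersurface of $\mathbb{P}^{n-1}$ has minimal exponent $n/d$. The simplest counterexample to Hesse's claim, Perazzo's cubic threefold [Per00]

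$$P=z_0z_3^2+z_1z_3z_4+z_2z_4^2,$$

has minimal exponent $1$ and gives equality.

**1.2**
The bound improves when the Hessian matrix is more degenerate. Let $\rho$ be its rank at a general point.

THEOREM 2. *If $h$ is not a polynomial in $\rho$ linear forms, then*

$$\widetilde\alpha\bigl(V(h)\bigr)\leqslant\frac{\rho-1}{d}.$$

Proposition 12 gives a hypersurface with equality in both theorems for every $d\geqslant3$ and $n\geqslant5$ other than $(n,d)=(5,5)$.

There is a known estimate in the opposite direction. If the singular locus of $V(h)$ has dimension $s$, then $\widetilde\alpha(V(h))\geqslant(n-s)/d$. See [MP20, Theorem E], and [EM01] for the log canonical threshold. Thus Theorem 1 contains Hesse's claim for hypersurfaces with isolated singularities. It may also be compared with the theorem of Park that a hypersurface of degree $d\geqslant 3$ with minimal exponent greater than $(n+1)/d$ is GIT stable [Par25].

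**1.3**
The problem of deciding where Hesse's claim holds has mostly been approached through classification in low dimension. Gordan and Noether treated $n\leqslant4$, and cubics with $n\leqslant 6$ are treated in [Per00, GR15]. We refer to [CRS08] and [Rus16, Chapter 7] for the history.

In arbitrary dimension, the criteria known to us are of two kinds.

- The dual variety of the image of the gradient map lies in the singular locus [CRS08]. This settles the case of isolated singularities, but gives no conclusion when the singular locus is large.
- The degree of the gradient map is bounded below by local invariants of special points. This was proved by Huh for isolated singularities [Huh14], and by Siersma and Tibăr in general [ST22].

Theorem 1 allows singular loci of any dimension. It answers the question completely for the standard classes of singularities defined by Hodge theory. Recall that a hypersurface is $0$-Du Bois if and only if it is semi-log canonical, and $0$-rational if and only if it is canonical.

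THEOREM 3. *Let $d\geqslant3$ and $k\geqslant0$.*

(i) *Hesse's claim is true for all hypersurfaces of degree $d$ in $\mathbb{P}^n$ with $k$-Du Bois singularities if and only if*
$$n\leqslant(k+1)d.$$

(ii) *Hesse's claim is true for all hypersurfaces of degree $d$ in $\mathbb{P}^n$ with $k$-rational singularities if and only if*
$$n\leqslant(k+1)d+1.$$

For a reducible hypersurface, it is enough to control some of the components, with weights of our choice.

COROLLARY 4. *Suppose that $V(h)$ has vanishing Hessian and is not a cone. If $\Delta$ is an effective $\mathbb{Q}$-divisor with support in $V(h)$, and $(\mathbb{P}^n,\Delta)$ is log canonical, then $\deg\Delta\leqslant n-1$. In particular, $V(h)$ has a point of multiplicity at least $d/(n-1)$.*

These results do not classify the forms with vanishing Hessian. That problem remains open in general.

**1.4**
The paper is arranged as follows.

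In Section 2, we study a pencil of hyperplanes in the complement of a hypersurface with vanishing Hessian. The twisted cohomology of a general affine hyperplane section splits into contributions from the members of the pencil that lie in the image of the gradient map. Hence all its Hodge numbers are multiples of the degree of that image.

In Section 3, we show that an alternating sum of these Hodge numbers is $\pm1$ when the minimal exponent exceeds $(n-1)/d$. Here we use the Hodge ideals of Mustaţă and Popa [MP19, MP20]. We then prove Theorems 1 and 2, and construct the extremal examples.

In Section 4, we deduce Theorem 3 and Corollary 4.

## 2. A Lefschetz theorem for hypersurfaces with vanishing Hessian

Let $W$ be a smooth complex variety with an invertible regular function $\varphi$, and let $\beta=a/b$ be a rational number with $b>0$. The group $\mu_b$ acts on the étale cover

$$\widetilde W=\{y^b=\varphi\}\subseteq W\times\mathbb{C}^*.$$

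Define $H^q_\beta(W)$ to be the subspace of $H^q(\widetilde W,\mathbb{C})$ on which $\mu_b$ acts by the same character as on $y^{-a}$. This is the de Rham cohomology of the connection $\mathcal{O}_W\cdot\varphi^{-\beta}$, or the cohomology of the corresponding rank one local system $L_\beta$. It inherits Deligne's Hodge filtration $F$ [Del71].

Write $D(h)$ for the complement of $V(h)$ in $\mathbb{P}^n$. For a hyperplane $H=\{\ell=0\}$, the function on $D(h)\setminus H$ and on its subvarieties will always be

$$\varphi=h/\ell^d.$$

The *polar image* $\Pi$ is the closure of the image of the gradient map $x\mapsto[dh_x]$ in the dual projective space. It is irreducible, and we view its points as hyperplanes of $\mathbb{P}^n$. It is a proper subvariety if and only if the Hessian vanishes. It lies in a hyperplane if and only if $V(h)$ is a cone.

Given independent linear forms $\ell_0,\ell_\infty$, put $\ell_t=\ell_0+t\ell_\infty$ for $t\in\mathbb{C}$, and $H_t=\{\ell_t=0\}$ for $t\in\mathbb{C}\cup\{\infty\}$.

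THEOREM 5. *Suppose that $\beta d\notin\mathbb{Z}$, and that $T=\{t\in\mathbb{C}\mid H_t\in\Pi\}$ is finite. Then, for all $p$ and $q$,*

$$\mathrm{Gr}_F^pH^q_\beta\Bigl(\bigl(D(h)\cap H_\infty\bigr)\setminus H_0\Bigr)\simeq\bigoplus_{t\in T}\mathrm{Gr}_F^pH^q_\beta\bigl(D(h)\setminus H_t\bigr).$$

*Example* 6. Let $V(h)$ be the cone over a smooth hypersurface of $\mathbb{P}^{n-1}$. Then $\Pi$ is the set of hyperplanes through the vertex, and a general pencil gives one summand.

*Example* 7. The polar image of Perazzo's cubic is a quadric hypersurface, so a general pencil gives two summands.

The proof is an elementary case of the Radon transform of constructible sheaves, for which see [Bry86].

**2.1**
Call $W$ *acyclic* if $H^q_\beta(W)=0$ for all $q$. The dual of $L_\beta$ is its complex conjugate. By Poincaré duality, $W$ is therefore acyclic if and only if $H^q_c(W,L_\beta)=0$ for all $q$.

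LEMMA 8. *Let $S$ be a smooth closed hypersurface in $W$, possibly empty or disconnected. If $W\setminus S$ is acyclic, then*

$$\mathrm{Gr}_F^pH^q_\beta(S)\simeq\mathrm{Gr}_F^{p+1}H^{q+2}_\beta(W).$$

*Proof.* The Gysin sequence

$$\cdots\longrightarrow H^{q}(\widetilde S)(-1)\longrightarrow H^{q+2}(\widetilde W)\longrightarrow H^{q+2}(\widetilde W\setminus\widetilde S)\longrightarrow\cdots$$

is a $\mu_b$-equivariant exact sequence of mixed Hodge structures. It stays exact after taking $\mathrm{Gr}_F$ and passing to an eigenspace. □

**2.2**
The next lemma shows that hyperplanes outside the polar image contribute nothing. No genericity is needed.

LEMMA 9. *If $H\notin\Pi$ and $\beta d\notin\mathbb{Z}$, then $D(h)\setminus H$ is acyclic.*

*Proof.* Let $\ell$ be an equation of $H$, and set

$$X=\{h=1\}\subseteq\mathbb{C}^{n+1},\qquad X_0=X\cap\{\ell=0\}.$$

By Euler's formula, $dh_x\neq0$ for $x\in X$. Thus $X$ is a closed submanifold, and $[dh_x]\in\Pi$ for all $x\in X$.

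Use the standard Hermitian metric. The norm of the restriction of $\ell$ to $T_xX=\ker dh_x$ is the distance from $\ell$ to the line $\mathbb{C}\cdot dh_x$. Since $\Pi$ is compact and does not contain $[\ell]$, this distance is at least some $c>0$ independent of $x$.

Let $v(x)$ be the shortest vector in $T_xX$ with $\ell(v(x))=1$. Then $v$ is a smooth vector field on $X$ with $|v|\leqslant1/c$. For every $\lambda\in\mathbb{C}$ the field $\lambda v$ is bounded, hence complete. Its flow $\Phi_\lambda$ at time one satisfies $\ell\circ\Phi_\lambda=\ell+\lambda$. It follows that

$$X_0\times\mathbb{C}\longrightarrow X,\qquad(x,\lambda)\longmapsto\Phi_\lambda(x)$$

is a diffeomorphism, with inverse $x\mapsto(\Phi_{-\ell(x)}(x),\ell(x))$.

Now $X\setminus X_0\simeq X_0\times\mathbb{C}^*$ is a covering of $D(h)\setminus H$ of degree $d$, and $\varphi$ pulls back to $\lambda^{-d}$. Hence the pullback of $L_\beta$ comes from a local system on $\mathbb{C}^*$ with monodromy $\exp(\pm2\pi i\beta d)\neq1$. Its cohomology vanishes by the Künneth formula. The cohomology of $L_\beta$ is a direct summand of it, and vanishes too. □

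**2.3**

*Proof of Theorem 5.* Consider the smooth variety

$$W=\bigl\{(x,t)\in D(h)\times\mathbb{C}\mid\ell_t(x)\neq0\bigr\},\qquad\varphi(x,t)=h(x)/\ell_t(x)^d.$$

It contains two smooth closed hypersurfaces

$$S_1=\{\ell_\infty(x)=0\}=\Bigl(\bigl(D(h)\cap H_\infty\bigr)\setminus H_0\Bigr)\times\mathbb{C},\qquad S_2=\{t\in T\}=\coprod_{t\in T}D(h)\setminus H_t.$$

We claim that both have acyclic complement.

On $W\setminus S_1$, replace $t$ by the coordinate $\tau=\ell_t(x)/\ell_\infty(x)$. This gives

$$W\setminus S_1\simeq\bigl(D(h)\setminus H_\infty\bigr)\times\mathbb{C}^*,\qquad\varphi=(h/\ell_\infty^d)\cdot\tau^{-d}.$$

Since $\beta d\notin\mathbb{Z}$, the Künneth formula shows that $W\setminus S_1$ is acyclic.

The fibers of the projection $\pi:W\setminus S_2\to\mathbb{C}\setminus T$ are the varieties $D(h)\setminus H_t$ with $H_t\notin\Pi$. They are acyclic by Lemma 9. All the stalks of $R\pi_!L_\beta$ are therefore zero, so $H_c^q(W\setminus S_2,L_\beta)=0$ for all $q$. This proves the claim.

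Applying Lemma 8 twice, we get

$$\mathrm{Gr}_F^pH^q_\beta(S_1)\simeq\mathrm{Gr}_F^{p+1}H^{q+2}_\beta(W)\simeq\mathrm{Gr}_F^pH^q_\beta(S_2).$$

On $S_1$ the function $\varphi=h/\ell_0^d$ does not depend on $t$, so the factor $\mathbb{C}$ can be removed. □

**2.4**
Suppose that the Hessian vanishes. Let $\delta$ be the degree of $\Pi$ if $\Pi$ is a hypersurface, and let $\delta=0$ otherwise.

COROLLARY 10. *Fix $\beta$ with $\beta d\notin\mathbb{Z}$. For a general pair of hyperplanes $H_0,H_\infty$, all the numbers*

$$\dim\mathrm{Gr}_F^pH^q_\beta\Bigl(\bigl(D(h)\cap H_\infty\bigr)\setminus H_0\Bigr)$$

*are multiples of $\delta$.*

*Proof.* We first check that the numbers $\dim\mathrm{Gr}_F^pH^q_\beta(D(h)\setminus H)$ are constant for $H$ in a dense Zariski open subset $\Pi^\circ$ of $\Pi$.

Over a smooth open subset of $\Pi$ on which the equation of $H$ is normalized, the cyclic covers of $D(h)\setminus H$ form a smooth family with an action of $\mu_b$. We apply equivariant resolution of singularities and generic smoothness. After shrinking the base, the family has an equivariant smooth projective compactification whose boundary is a relative normal crossing divisor. By [Del71], the numbers in question are dimensions of eigenspaces in the cohomology of the sheaves of logarithmic forms on the fibers. By semicontinuity and the irreducibility of $\Pi$, they are constant on a dense open subset.

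A general line in the dual projective space meets $\Pi$ in exactly $\delta$ points, all lying in $\Pi^\circ$, and a general $H_\infty$ is not one of them. Thus the direct sum in Theorem 5 has $\delta$ terms of the same dimension. □

## 3. Proof of Theorems 1 and 2

**3.1**
We recall what is needed about Hodge filtrations on $\mathcal{D}$-modules. Let $Y=\{g=0\}$ be an effective divisor on a smooth variety, and let $0<\alpha\leqslant1$ be rational. The left $\mathcal{D}$-module

$$\mathcal{M}(g^{-\alpha})=\mathcal{O}[1/g]\cdot g^{-\alpha}$$

is a filtered direct summand of the direct image of the constant Hodge module on a cyclic cover of the complement of $Y$. Its Hodge filtration $F_\bullet$ starts in degree zero, and does not depend on the cover [MP19]. We use the following facts.

(A) If $k\geqslant0$ is an integer and $k+\alpha\leqslant\widetilde\alpha(Y)$, then
$$F_i\mathcal{M}(g^{-\alpha})=\mathcal{O}\cdot g^{-i-\alpha}\quad\text{for}\quad0\leqslant i\leqslant k.$$
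For reduced $Y$ this is [MP20, Corollary C], which also gives the converse. If $Y$ is not reduced, then $\widetilde\alpha(Y)\leqslant1/2$ and $k=0$. In that case the statement follows from the description of $F_0$ by the multiplier ideal of $(\alpha-\epsilon)Y$ in [MP19].

(B) If $Y\subseteq\mathbb{P}^n$ and $H$ is a general hyperplane, then $\widetilde\alpha(Y|_H)\geqslant\widetilde\alpha(Y)$. For reduced $Y$, this follows from (A), its converse, and the restriction theorem for Hodge ideals [MP19]. For nonreduced $Y$, it is Bertini's theorem for log canonical pairs.

(C) The Hodge filtration on an external product of mixed Hodge modules is the product filtration. The Hodge filtration on a noncharacteristic restriction is the restricted filtration. The direct image under a projective morphism is strict. See [Sai90, Section 2].

**3.2**
We compute one graded piece of the Hodge filtration by pole orders, as Griffiths did for smooth hypersurfaces [Gri69].

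PROPOSITION 11. *Let $g$ be a nonzero form of degree $d\geqslant2$ on $\mathbb{P}^m$, where $m\geqslant1$. Let $\beta$ be a rational number such that*

$$m<\beta d<m+1\quad\text{and}\quad\beta\leqslant\widetilde\alpha\bigl(V(g)\bigr),$$

*and put $k=\lceil\beta\rceil-1$. Then, for a general hyperplane $H$,*

$$\sum_q(-1)^q\dim\mathrm{Gr}_F^{m-k}H^q_\beta\bigl(D(g)\setminus H\bigr)=(-1)^m.$$

*Proof.* Write $Y=V(g)$ and $H=\{\ell=0\}$, and set

$$\alpha=\beta-k\in(0,1],\qquad\gamma=m+1-\beta d\in(0,1).$$

Note that $kd<\beta d<m+1$, so $kd\leqslant m$.

Let $\mathcal{M}$ be the direct image on $\mathbb{P}^m$ of the connection $\mathcal{O}\cdot\varphi^{-\beta}$ on $D(g)\setminus H$, with its Hodge filtration. By strictness, $\mathrm{Gr}_F^{m-k}H^q_\beta(D(g)\setminus H)$ is the $q$-th hypercohomology of the complex

$$\Omega^{m-k}\otimes\mathrm{Gr}^F_0\mathcal{M}\longrightarrow\Omega^{m-k+1}\otimes\mathrm{Gr}^F_1\mathcal{M}\longrightarrow\cdots\longrightarrow\Omega^m\otimes\mathrm{Gr}^F_k\mathcal{M},$$

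placed in degrees $m-k,\ldots,m$. We must therefore show that the class

$$E=\sum_{i=0}^k(-1)^i\,[\Omega^{m-i}]\cdot[\mathrm{Gr}^F_{k-i}\mathcal{M}]\in K_0(\mathbb{P}^m)$$

has Euler characteristic $1$.

We first determine $F_p\mathcal{M}$ for $p\leqslant k$. On a standard affine chart, regard $g$ and $\ell$ as functions. Then

$$g^{-\alpha}\ell^{-\gamma}=g^k\ell^{-m-1}\cdot\varphi^{-\beta}.$$

These local sections generate an invertible subsheaf

$$\mathcal{L}=\mathcal{O}\bigl((m+1)H-kY\bigr)\cdot\varphi^{-\beta}\simeq\mathcal{O}(m+1-kd)$$

of $\mathcal{M}$. On the same chart, $\mathcal{M}$ is the restriction of $\mathcal{M}(g^{-\alpha})\boxtimes\mathcal{M}(\ell^{-\gamma})$ to the diagonal. A general $H$ is transverse to a Whitney stratification of the support of $Y$. The characteristic varieties of the two factors then meet only in the zero section, so the diagonal is noncharacteristic. By (C), and by (A) applied to $Y$ and to $H$,

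$$F_p\mathcal{M}=\sum_{i+j=p}\mathcal{L}(iY+jH)\quad\text{for}\quad0\leqslant p\leqslant k.$$

Here and below $i,j\geqslant0$. Since $Y$ and $H$ have no common component, the usual resolution of the ideal $(g,\ell)^p$ gives an exact sequence

$$0\longrightarrow\bigoplus_{i+j=p-1}\mathcal{L}(iY+jH)\longrightarrow\bigoplus_{i+j=p}\mathcal{L}(iY+jH)\longrightarrow F_p\mathcal{M}\longrightarrow0.$$

Let $\xi$ be the class of $\mathcal{O}(1)$, and let $u$ be a variable. The exact sequence yields

$$\sum_p[\mathrm{Gr}^F_p\mathcal{M}]\,u^p=(1-u)\sum_p[F_p\mathcal{M}]\,u^p\equiv\xi^{m+1-kd}\,\frac{(1-u)^2}{(1-u\xi^d)(1-u\xi)}\pmod{u^{k+1}}.$$

The Euler sequence and the isomorphisms $\Omega^{m-i}\simeq\Omega^m\otimes\bigwedge^iT_{\mathbb{P}^m}$ yield

$$\sum_i[\Omega^{m-i}]\,(-u)^i=\xi^{-m-1}\,\frac{(1-u\xi)^{m+1}}{1-u}.$$

Multiplying, we see that $E$ is the coefficient of $u^k$ in

$$\xi^{-kd}\,\frac{(1-u)(1-u\xi)^m}{1-u\xi^d}.$$

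Explicitly,

$$E=\sum_{\substack{i\geqslant0,\ e\in\{0,1\}\\ i+e\leqslant k}}(-1)^{i+e}\binom{m}{i}\,\xi^{-i(d-1)-ed}.$$

The term with $i=e=0$ has Euler characteristic $1$. Every other term satisfies

$$1\leqslant i(d-1)+ed\leqslant kd\leqslant m,$$

and the line bundles $\mathcal{O}(-1),\ldots,\mathcal{O}(-m)$ on $\mathbb{P}^m$ have no cohomology. Hence $\chi(E)=1$. □

**3.3**

*Proof of Theorem 1.* Suppose that the Hessian vanishes and that $\widetilde\alpha(V(h))>(n-1)/d$. Choose a rational number $\beta$ with

$$\frac{n-1}{d}<\beta<\min\Bigl\{\frac nd,\ \widetilde\alpha\bigl(V(h)\bigr)\Bigr\}.$$

In particular, $\beta d$ is not an integer.

Let $H_0,H_\infty$ be a general pair of hyperplanes. By (B), Proposition 11 applies to the restriction of $h$ to $H_\infty\simeq\mathbb{P}^{n-1}$ and to the hyperplane $H_0\cap H_\infty$. It shows that an alternating sum of the numbers in Corollary 10 is $\pm1$. All these numbers are multiples of $\delta$, so $\delta=1$. Thus $\Pi$ is a hyperplane, and $V(h)$ is a cone. □

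*Proof of Theorem 2.* Let $C$ be the closure of the image of the map $x\mapsto dh_x$ from $\mathbb{C}^{n+1}$ to its dual. It is an irreducible cone of dimension $\rho$. The annihilator of its linear span is the space $K$ of constant vector fields that kill $h$.

Since $h$ is not a polynomial in $\rho$ linear forms, the span of $C$ has dimension at least $\rho+1$. In particular, $C$ is not a linear space, and $2\leqslant\rho\leqslant n$.

A general linear subspace $S\subseteq\mathbb{C}^{n+1}$ of dimension $\rho+1$ has the following properties.

(a) It contains a point where the Hessian matrix has rank $\rho$ and has kernel transverse to $S$.

(b) $S\cap K=0$.

(c) $\widetilde\alpha(V(h|_S))\geqslant\widetilde\alpha(V(h))$.

The first two are nonempty open conditions on $S$, and the third follows from (B).

By (a), the covectors $dh_x$ with $x\in S$ are dense in $C$. By (b), their restrictions to $S$ span the dual of $S$. Hence $V(h|_S)$ is not a cone. Its Hessian vanishes, because the Hessian matrix of $h|_S$ has size $\rho+1$ and rank at most $\rho$. Theorem 1 in $\mathbb{P}(S)\simeq\mathbb{P}^\rho$, together with (c), gives the inequality. □

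**3.4**
We turn to the extremal examples. For each $d\geqslant3$, define an integer $s$ and a polynomial $Q(t,w_1,\ldots,w_s)$ as follows.

- If $d=3$, let $s=0$ and $Q=t$.
- If $d=5$, let $s=2$ and $Q=tw_1w_2$.
- Otherwise, write $d=3q+a$ with $0\leqslant a\leqslant2$, and let $s=1$ and $Q=w_1^a(t^q+w_1^{3q})$.

Substituting Perazzo's cubic $P$ for $t$ gives a form of degree $d$.

PROPOSITION 12. *Let $r\geqslant0$ and $n=4+s+r$. The hypersurface in $\mathbb{P}^n$ defined by*

$$h=Q(P,w_1,\ldots,w_s)+x_1^d+\cdots+x_r^d$$

*has vanishing Hessian and is not a cone. It has $\rho=n$ and minimal exponent $(n-1)/d$.*

*Proof.* The Hessian vanishes because

$$\frac{\partial h}{\partial z_0}\,\frac{\partial h}{\partial z_2}=\Bigl(\frac{\partial h}{\partial z_1}\Bigr)^2.$$

A linear relation among the partial derivatives cannot involve the derivatives in the $x_i$. It therefore has the form

$$Q_t(P,w)\cdot\partial P+(\partial'Q)(P,w)=0,$$

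where $\partial$ and $\partial'$ are constant vector fields in $z$ and $w$. Fixing a general $w$, we see that the quadratic form $\partial P$ is a rational function of the cubic form $P$. It is then invariant under multiplication of $z$ by a cube root of unity, so it is zero. Thus $\partial P=0$ and $\partial'Q=0$, which force $\partial=\partial'=0$. Hence $V(h)$ is not a cone.

The log canonical threshold of $Q$ is $(s+3)/d$. This is clear for $d=3$ and $d=5$. In the remaining cases, the weighted blow-up of the plane with weights $(3,1)$ shows that the threshold is the minimum of $4/d$, $1$, and $1/a$, the last being omitted if $a=0$. This minimum is $4/d$, because $d\geqslant4$ and $d\geqslant4a$.

We claim that the threshold of $Q(P,w)$ is at least that of $Q$. On the region $|z_4|\leqslant|z_3|$ of $\mathbb{C}^5$, use the coordinates $y,z_1,z_2,z_3,\sigma$, where

$$z_4=\sigma z_3,\qquad y=z_0+\sigma z_1+\sigma^2z_2.$$

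Then $P=z_3^2y$, and Lebesgue measure acquires the factor $|z_3|^2$. The region $|z_3|\leqslant|z_4|$ is symmetric. So the image under $P$ of Lebesgue measure on a bounded set has a density whose value at $t$ is at most a constant times

$$\int_{|t|/R\,\leqslant\,|z_3|^2\,\leqslant\,R}|z_3|^{-2}=O\bigl(1+\bigl|\log|t|\bigr|\bigr),$$

for some $R>0$. This density lies in $L^p$ for every finite $p$. If $c$ is less than the threshold of $Q$, then $|Q|^{-2c}$ is locally in $L^{1+\epsilon}$ for some $\epsilon>0$. By Hölder's inequality, $|Q(P,w)|^{-2c}$ is locally integrable. This proves the claim.

The minimal exponent at the origin is additive for sums of forms in disjoint sets of variables [Sai94, Theorem 0.8]. Therefore

$$\widetilde\alpha_0(h)\geqslant\frac{s+3}{d}+\frac rd=\frac{n-1}{d}.$$

By semicontinuity and homogeneity, $\widetilde\alpha(V(h))\geqslant\widetilde\alpha_0(h)$. Since $\rho\leqslant n$, Theorem 2 gives $\rho=n$ and $\widetilde\alpha(V(h))=(n-1)/d$. □

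## 4. Hypersurfaces with mild singularities

**4.1**
A hypersurface $V$ in a smooth variety has $k$-Du Bois singularities if and only if $\widetilde\alpha(V)\geqslant k+1$ [MOPW23, JKSY22]. It has $k$-rational singularities if and only if $\widetilde\alpha(V)>k+1$. For the second equivalence, see [Sai93] when $k=0$, and Saito's appendix to [FL24] in general.

*Proof of Theorem 3.* By Theorem 1, a counterexample to Hesse's claim with $k$-Du Bois singularities satisfies $(k+1)d\leqslant n-1$. One with $k$-rational singularities satisfies $(k+1)d<n-1$. This proves that the claim holds in the stated ranges.

Conversely, suppose that $n\geqslant(k+1)d+1$. In each case of Section 3.4 we have $s\leqslant d-3$, so $n\geqslant d+1\geqslant4+s$. Proposition 12 then gives a counterexample of degree $d$ in $\mathbb{P}^n$ with minimal exponent $(n-1)/d\geqslant k+1$. Its singularities are $k$-Du Bois, and they are $k$-rational if $n\geqslant(k+1)d+2$. □

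**4.2**
Dimca and Papadima proved that the degree of the gradient map of a form depends only on its zero set [DP03]. The Hessian vanishes exactly when this degree is zero. We may therefore change the multiplicities of the components before applying Theorem 1.

*Proof of Corollary 4.* Let $\mu$ be the largest multiplicity of a point of $V(h)$. The divisor $\Delta_0=\frac1\mu V(h)$ has multiplicity at most one everywhere, so $(\mathbb{P}^n,\Delta_0)$ is log canonical.

Suppose that $\deg\Delta>n-1$. For a small rational $\epsilon>0$, the divisor

$$\Delta'=(1-\epsilon)\Delta+\epsilon\Delta_0$$

has degree greater than $n-1$ and the same support as $V(h)$. The pair $(\mathbb{P}^n,\Delta')$ is log canonical by convexity. Choose a positive integer $b$ such that $b\Delta'$ is the divisor of a form $f$. Then $V(f)$ has vanishing Hessian and is not a cone. On the other hand,

$$\widetilde\alpha\bigl(V(f)\bigr)\geqslant\frac1b=\frac{\deg\Delta'}{\deg f}>\frac{n-1}{\deg f},$$

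which contradicts Theorem 1. The last assertion of the corollary is the case $\Delta=\Delta_0$. □

**4.3**
In every example of Proposition 12, the polar image is a quadric hypersurface. Our argument gives no information at equality, where $\beta d$ would be an integer.

QUESTION 13. *Suppose that $V(h)$ has vanishing Hessian, is not a cone, and has minimal exponent $(n-1)/d$. Must its polar image be a quadric?*

## References

[Bry86] J.-L. Brylinski, *Transformations canoniques, dualité projective, théorie de Lefschetz, transformations de Fourier et sommes trigonométriques*, Astérisque 140–141 (1986).

[CRS08] C. Ciliberto, F. Russo and A. Simis, *Homaloidal hypersurfaces and hypersurfaces with vanishing Hessian*, Adv. Math. 218 (2008).

[Del71] P. Deligne, *Théorie de Hodge II*, Publ. Math. IHÉS 40 (1971).

[DP03] A. Dimca and S. Papadima, *Hypersurface complements, Milnor fibers and higher homotopy groups of arrangements*, Ann. of Math. 158 (2003).

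[EM01] L. Ein and M. Mustaţă, *The log canonical threshold of homogeneous affine hypersurfaces*, arXiv:math/0105113.

[FL24] R. Friedman and R. Laza, *Higher Du Bois and higher rational singularities*, with an appendix by M. Saito, Duke Math. J. 173 (2024).

[GN76] P. Gordan and M. Noether, *Ueber die algebraischen Formen, deren Hesse'sche Determinante identisch verschwindet*, Math. Ann. 10 (1876).

[GR15] R. Gondim and F. Russo, *On cubic hypersurfaces with vanishing hessian*, J. Pure Appl. Algebra 219 (2015).

[Gri69] P. Griffiths, *On the periods of certain rational integrals I, II*, Ann. of Math. 90 (1969).

[Hes51] O. Hesse, *Über die Bedingung, unter welcher eine homogene ganze Function von $n$ unabhängigen Variabeln durch lineäre Substitutionen von $n$ andern unabhängigen Variabeln auf eine homogene Function sich zurückführen lässt, die eine Variable weniger enthält*, J. Reine Angew. Math. 42 (1851).

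[Hes59] O. Hesse, *Zur Theorie der ganzen homogenen Functionen*, J. Reine Angew. Math. 56 (1859).

[Huh14] J. Huh, *Milnor numbers of projective hypersurfaces with isolated singularities*, Duke Math. J. 163 (2014).

[JKSY22] S.-J. Jung, I.-K. Kim, M. Saito and Y. Yoon, *Higher Du Bois singularities of hypersurfaces*, Proc. London Math. Soc. 125 (2022).

[MOPW23] M. Mustaţă, S. Olano, M. Popa and J. Witaszek, *The Du Bois complex of a hypersurface and the minimal exponent*, Duke Math. J. 172 (2023).

[MP19] M. Mustaţă and M. Popa, *Hodge ideals for $\mathbb{Q}$-divisors: birational approach*, J. Éc. polytech. Math. 6 (2019).

[MP20] M. Mustaţă and M. Popa, *Hodge ideals for $\mathbb{Q}$-divisors, $V$-filtration, and minimal exponent*, Forum Math. Sigma 8 (2020).

[Par25] S. G. Park, *The GIT stability and Hodge structures of hypersurfaces via minimal exponent*, arXiv:2510.14352.

[Per00] U. Perazzo, *Sulle varietà cubiche la cui hessiana svanisce identicamente*, Giorn. Mat. Battaglini 38 (1900).

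[Rus16] F. Russo, *On the geometry of some special projective varieties*, Lecture Notes of the Unione Matematica Italiana 18, Springer, 2016.

[Sai90] M. Saito, *Mixed Hodge modules*, Publ. Res. Inst. Math. Sci. 26 (1990).

[Sai93] M. Saito, *On $b$-function, spectrum and rational singularity*, Math. Ann. 295 (1993).

[Sai94] M. Saito, *On microlocal $b$-function*, Bull. Soc. Math. France 122 (1994).

[ST22] D. Siersma and M. Tibăr, *Polar degree and vanishing cycles*, J. Topol. 15 (2022).
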